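\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\ensuremath{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Non-\Q-Gorenstein jumping coefficients via finite length]
{Discreteness of non-\Q-Gorenstein jumping coefficients via finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

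\begin{abstract}
Let $X$ be a normal complex variety whose canonical divisor is \Q-Cartier away
from finitely many points. Graf proved that the jumping numbers of the
de~Fernex--Hacon multiplier ideals of any proper closed subscheme of $X$ have no
accumulation point. We give a short proof directly from the definition of these
ideals. It needs no vanishing theorem, global generation, compatible boundary or
compactification.

We deduce Graf's theorem on threefolds. The same argument also proves the
characteristic zero generalization due to Graf and Schwede.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals $\cJ(X,tZ)$ of a subscheme $Z$ of a smooth variety $X$
decrease with $t$. The values of $t$ at which they drop are basic invariants of
the singularities of $Z$; see Ein, Lazarsfeld, Smith and Varolin~\cite{ELSV04}.
De~Fernex and Hacon~\cite{dFH09} defined multiplier ideals on every normal
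variety. Their $\cJ(X,tZ)$ is the largest member of a sequence of ideals
$\cJ_m(X,tZ)$, each computed on its own resolution. The index $m$ that attains
the maximum depends on $t$, so there is in general no single resolution from
which to read off the jumps.

\begin{dfn}[Pairs and their jumping numbers]
By a \emph{pair} $(X,Z)$ we mean a normal complex variety $X$ with a closed
subscheme $Z\ne X$. We write $\Xi(X,Z)$ for the set of real $\xi>0$ such that
$\cJ(X,\lambda Z)\supsetneq\cJ(X,\xi Z)$ whenever $0\le\lambda<\xi$. Its elements
are the \emph{jumping numbers} of the pair.
\end{dfn}

It was asked in \cite[Rem.~4.10]{dFH09} whether jumping numbers are always
rational and discrete. Both properties can fail. Urbinati found irrational
jumping numbers \cite[Thm.~3.6]{Urb12}, and Hacon and Urbinati recently
constructed a fourfold on which they accumulate \cite[Thm.~1.2]{HU26}.
Discreteness does hold for projective varieties with log terminal or isolated
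singularities \cite[Thm.~5.2]{Urb12}, and for numerically \Q-Gorenstein varieties
\cite[Thm.~1.3]{BdFFU15}. This note gives a new proof of the main theorem
of Graf's paper~\cite{Gra16}.

\begin{thm}[Finite non-\Q-Gorenstein locus, {\cite[Thm.~1.4]{Gra16}}]
\label{thm:main}
If $(X,Z)$ is a pair and $K_X$ is \Q-Cartier outside a finite set of closed
points, then every bounded interval contains only finitely many elements of
$\Xi(X,Z)$.
\end{thm}

Together with a classical theorem of Lipman on surface singularities, this yields
the other discreteness result of that paper.

\begin{thm}[Threefolds, {\cite[Thm.~1.5]{Gra16}}]
\label{thm:three}
If $(X,Z)$ is a pair, $\dim X=3$, and $X$ has rational singularities outside a
finite set of closed points, then $\Xi(X,Z)$ has no accumulation point in $\R$.
\end{thm}

Graf and Schwede later weakened the hypothesis of Theorem~\ref{thm:main} and
allowed a divisor $\Delta$. Our proof covers their statement as well.

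\begin{thm}[Finite generation outside a finite set, {\cite[Thm.~B]{GS18}}]
\label{thm:fg}
Consider a normal variety $X$ over a field of characteristic zero, a \Q-divisor
$\Delta\ge0$ and a coherent ideal sheaf $0\ne\fa\subset\sO_X$. If the
$\sO_X$-algebra $\bigoplus_{m\ge0}\sO_X(\lfloor-m(K_X+\Delta)\rfloor)$ is finitely
generated outside a finite set of closed points, then the jumping numbers of
$t\mapsto\cJ(X,\Delta,\fa^t)$ have no accumulation point in $\R$.
\end{thm}

The earlier proofs \cite{Urb12,Gra16,GS18} share one strategy: they make the
multiplier ideals globally generated after a uniform twist, and count global
sections. In~\cite{Gra16}, one compactifies an affine chart of $X$ and proves a
generation theorem for the multiples of a Weil divisor. This takes a blowup,
Fujita vanishing, relative Serre vanishing and Castelnuovo--Mumford regularity.
One then constructs infinitely many compatible boundaries in a single \Q-linear
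equivalence class, and applies Nadel vanishing and regularity once more. None of
these steps occurs below. The proof of Theorem~\ref{thm:main} imports only the
facts needed to define $\cJ(X,tZ)$.

\subsection*{Outline of proof of Theorem~\ref{thm:main}}

Fix one integer $m$ such that $mK_X$ is Cartier outside the finite set. As the
ideals $\cJ_m(X,tZ)$ come from a single resolution, there is an $N$ such that
they are constant on each interval $[a,a+\frac1N)$ with $a\in\frac1N\Z_{\ge0}$.
For $t$ in this interval,
\[
\cJ_m(X,aZ)=\cJ_m(X,tZ)\subset\cJ(X,tZ)\subset\cJ(X,aZ).
\]
The two outer ideals agree outside the finite set. Their quotient therefore has
finite length, and this length bounds the number of jumps in $(a,a+\frac1N)$.

The argument has two precedents. The same chain of inclusions is used in
\cite[Prop.~4.9]{dFH09} to prove right continuity in $t$, with $m$ chosen in terms
of $a$ so that the outer ideals are equal. Subsheaves that come from one
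birational model and have finitely supported cokernel appear in
\cite[Prop.~5.5]{Urb12} and \cite[Thm.~7.1]{Gra16}, where they serve to generate
divisorial sheaves. The observation made here is that such a comparison, applied
to the multiplier ideals themselves, already gives discreteness.

\section{Notation and conventions}

Varieties are integral, separated and of finite type. The ground field is $\C$,
except in Section~\ref{sec:fg}. Given a pair $(X,Z)$, we fix a nonzero rational
differential form of top degree. Its divisor on $X$ is $K_X$, and its divisor on
a normal birational model $Y$ is $K_Y$.

\subsection*{Fractional ideals}

All divisorial sheaves and their direct images are regarded as subsheaves of the
function field of $X$. We let $\fa\subset\sO_X$ be the ideal of $Z$ and put
\[
\fb_m:=\sO_X(-mK_X)\qquad(m\ge1).
\]

\subsection*{Log resolutions}

A \emph{log resolution} of finitely many nonzero coherent fractional ideals is a
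proper birational morphism $f\colon Y\to X$, with $Y$ smooth, having two
properties. Each of the ideals generates an invertible sheaf on $Y$, and the
supports of the corresponding divisors, together with the exceptional locus, form
a simple normal crossing divisor. Log resolutions exist by Hironaka's theorem;
see \cite[Thm.~4.2]{dFH09}.

\section{Multiplier ideals on normal varieties}\label{sec:def}

Here is the definition of de~Fernex and Hacon. Let $m\ge1$, take a log resolution
$f\colon Y\to X$ of $\fa$ and $\fb_m$, and write
\[
\fa\cdot\sO_Y=\sO_Y(-G),\qquad \fb_m\cdot\sO_Y=\sO_Y(-F_m).
\]
For real $t\ge0$, set
\begin{equation}\label{eq:Jm}
\cJ_m(t)=\cJ_m(X,tZ):=
f_*\sO_Y\bigl(\bigl\lceil K_Y-\tfrac1mF_m-tG\bigr\rceil\bigr).
\end{equation}
The definition rests on the following facts \cite[Props.~4.4 and~4.7]{dFH09}.
They are local on $X$, so the quasi-projectivity assumed there plays no role.
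\begin{enumerate}
\item[(J1)] $\cJ_m(t)$ is a coherent ideal of $\sO_X$ that does not depend on $f$.
\item[(J2)] $\cJ_m(t)\subset\cJ_{mq}(t)$ for all $m,q\ge1$.
\end{enumerate}
Since $X$ is noetherian, (J2) shows that for fixed $t$ one of the ideals
$\cJ_m(t)$ contains all the others. This is the \emph{multiplier ideal}
$\cJ(t)=\cJ(X,tZ)$. Thus, for every $m$ and $t$,
\begin{equation}\label{eq:max}
\cJ_m(t)\subset\cJ(t),\qquad\text{and}\qquad
\cJ(t)=\cJ_{mq}(t)\ \text{ for some } q=q(m,t)\ge1.
\end{equation}
Each $\cJ_m(t)$ decreases with $t$ by~\eqref{eq:Jm}, and hence so does $\cJ(t)$.

\section{Discreteness for finite non-\texorpdfstring{\Q}{Q}-Gorenstein loci}
\label{sec:main}

\subsection{Auxiliary results}

Both lemmas are read off from formula~\eqref{eq:Jm}, and they hold for any pair.

\begin{lem}[Jumps for a fixed index]\label{lem:const}
For every $m\ge1$ there is an integer $N\ge1$ such that $\cJ_m(t)=\cJ_m(a)$
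whenever $a\in\frac1N\Z_{\ge0}$ and $a\le t<a+\frac1N$.
\end{lem}

\begin{proof}
Fix the resolution in~\eqref{eq:Jm}, and let $N$ be $m$ times the product of the
nonzero coefficients of $G$. Every coefficient of $K_Y-\frac1mF_m-tG$ has the
form $c-te$, where $c\in\frac1m\Z$ and $e\ge0$ is the corresponding coefficient
of $G$. If $e=0$, it does not depend on $t$. If $e>0$, then for each integer $n$,
\[
\lceil c-te\rceil\le n\iff t\ge\frac{c-n}{e},
\]
and $\frac{c-n}{e}\in\frac1N\Z$. So the rounded divisor in~\eqref{eq:Jm} is
constant for $t\in[a,a+\frac1N)$.
\end{proof}

\begin{lem}[Comparison on an open set]\label{lem:open}
Let $m\ge1$, and let $U\subset X$ be an open set such that
\begin{equation}\label{eq:power}
\fb_{mq}|_U=(\fb_m|_U)^q\qquad\text{for all } q\ge1.
\end{equation}
Then $\cJ(t)|_U=\cJ_m(t)|_U$ for all $t\ge0$.
\end{lem}

\begin{proof}
Given $t$, use~\eqref{eq:max} to choose $q$ with $\cJ(t)=\cJ_{mq}(t)$. By (J1), we
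may compute both $\cJ_m(t)$ and $\cJ_{mq}(t)$ on one log resolution
$f\colon Y\to X$ of $\fa$, $\fb_m$ and $\fb_{mq}$. By~\eqref{eq:power}, we have
$\frac1{mq}F_{mq}=\frac1mF_m$ on $f^{-1}(U)$. Hence~\eqref{eq:Jm} gives the same
sheaf on $U$ for the two indices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $W\subset X$ be a finite set of closed points such that $K_X$ is \Q-Cartier
on $U=X\setminus W$.

\subsubsection*{Step 1: Fixing the index}

As $U$ is quasi-compact, there is an $m\ge1$ such that $mK_X|_U$ is Cartier. This
$m$ satisfies~\eqref{eq:power}.

\subsubsection*{Step 2: A quotient of finite length}

Let $N$ be given by Lemma~\ref{lem:const} for this $m$, and let
$a\in\frac1N\Z_{\ge0}$. By Lemma~\ref{lem:open}, the coherent sheaf
\[
\cQ_a:=\cJ(a)/\cJ_m(a)
\]
is supported in $W$. Since $W$ consists of finitely many closed points, $\cQ_a$
has finite length.

\subsubsection*{Step 3: Counting the jumps}

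Let $\xi_1<\dots<\xi_r$ be jumping numbers in $(a,a+\frac1N)$. Then
\[
\cJ(a)\supsetneq\cJ(\xi_1)\supsetneq\dots\supsetneq\cJ(\xi_r)
\supset\cJ_m(\xi_r)=\cJ_m(a).
\]
The strict inclusions hold by the definition of jumping numbers, the last
inclusion is~\eqref{eq:max}, and the equality is Lemma~\ref{lem:const}. It
follows that $r\le\length\cQ_a$. Allowing for $a$ itself, we obtain
\[
\#\Bigl(\Xi(X,Z)\cap\bigl[a,a+\tfrac1N\bigr)\Bigr)\le1+\length\cQ_a<\infty.
\]
Any bounded subset of $\R_{\ge0}$ is covered by finitely many of these
intervals. \qed

\section{Discreteness for threefolds}

To pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:three}, one needs to know
that on a variety with rational singularities, $K_X$ is \Q-Cartier in codimension
two. Graf derives this from his theorem on generic numerical \Q-factoriality and
from \cite[Thm.~5.11]{BdFFU15}. It is also a known consequence of the next
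result; see for instance \cite[proof of Prop.~B.7]{CRS20}, and compare
\cite[Sec.~1]{GS18}. We include the deduction for completeness.

\begin{thm}[Lipman, {\cite[Prop.~17.1]{Lip69}}]\label{thm:lipman}
Let $R$ be a normal noetherian local ring of dimension two. Suppose that there is
a proper birational morphism $V\to\Spec R$ with $V$ regular and
$H^1(V,\sO_V)=0$. Then the divisor class group of $R$ is finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $W$ be the closed set where $K_X$ is not \Q-Cartier, and let $f\colon Y\to X$
be a resolution. Take a non-closed point $x\in X$ and put $R=\sO_{X,x}$, so that
$\dim R\le2$. If $\dim R\le1$, then $R$ is regular. If $\dim R=2$, then the
regular scheme $V=Y\times_X\Spec R$ satisfies
\[
H^1(V,\sO_V)=(R^1f_*\sO_Y)_x=0,
\]
because $X$ has rational singularities near $x$, and so
Theorem~\ref{thm:lipman} applies. In both cases a positive multiple of $K_X$ is
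principal on $\Spec R$, hence on a neighborhood of $x$. Thus $W$ contains only
closed points, and is therefore finite. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\section{Discreteness under finite generation}\label{sec:fg}

In the setting of Theorem~\ref{thm:fg}, one admits only the indices $m$ for which
$m\Delta$ is integral, and puts $\fb_m:=\sO_X(-m(K_X+\Delta))$. The ideals
$\cJ_m(t)$ are again defined by~\eqref{eq:Jm}. They satisfy (J1) and (J2), and
their largest member is by definition $\cJ(t)=\cJ(X,\Delta,\fa^t)$; see
\cite[Sec.~2.3]{GS18}. Lemmas~\ref{lem:const} and~\ref{lem:open} used nothing
else, so they remain valid.

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $W$ be a finite set of closed points such that the algebra is finitely
generated on $U=X\setminus W$. A finitely generated graded algebra has a Veronese
subalgebra that is generated in degree one \cite[Lem.~2.1.6]{EGAII}. Apply this
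on each member of a finite affine cover of $U$, and let $m$ be a common multiple
of the resulting indices such that $m\Delta$ is integral. Then~\eqref{eq:power}
holds. This replaces Step~1 in the proof of Theorem~\ref{thm:main}, and Steps~2
and~3 apply word for word.
\end{proof}

\end{document}
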